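\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bD}{\mathbf{D}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CST}{\mathcal{C}_{\mathrm{ST}}}
\newcommand{\Dcr}{\mathbf{D}^{\mathrm{cr}}}
\newcommand{\pST}{p_{\mathrm{ST}}}
\newcommand{\pcr}{p_{\mathrm{cr}}}

\begin{document}

\title{\textbf{Recovering semistable $p$-adic Hodge parameters from two projections}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bD$ be a non-critical semistable $(\varphi,\Gamma)$-module over the Robba ring of $\bQ_p$, with regular Hodge--Tate weights and distinct Frobenius eigenvalues. A theorem of Yiqin He says that $\bD$ is determined by its Steinberg subquotients and its maximal crystalline quotient. We prove it by a short induction without coordinates, in which the Hodge flag is recovered from its projections away from two stable lines and its trace on a stable plane. The same lemma gives the companion theorem, where the crystalline quotient is replaced by maps between subquotients. We also obtain the versions for flag varieties and Lie algebras. Two examples show that some of the original statements require more Steinberg subquotients than are listed in them.
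\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the main theorems of \cite{He}, which reconstruct the Hodge filtration of a semistable representation from smaller pieces.

Fix a finite extension $E$ of $\bQ_p$. The Weil--Deligne representation and the Hodge--Tate weights of a semistable representation $\rho_p:\mathrm{Gal}_{\bQ_p}\to\GL_n(E)$ do not remember the position of its Hodge filtration. The $p$-adic Langlands program predicts that this position, the \emph{$p$-adic Hodge parameter}, is visible in a locally analytic representation of $\GL_n(\bQ_p)$. The question has mostly been studied when the monodromy operator $N$ is as small or as large as possible.
\begin{itemize}
\item[(1)] (\emph{Crystalline case: $N=0$.}) Ding \cite{Ding} found the parameter for generic non-critical representations. Breuil--Ding \cite{BD} removed the non-criticality, and He \cite{He2} considered potentially crystalline representations.
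\item[(2)] (\emph{Steinberg case: $N^{n-1}\neq0$.}) The parameter is a collection of $\mathcal L$-invariants. Qian \cite{Qian} encodes them in extension groups between locally analytic generalized Steinberg representations.
\end{itemize}
The main theorems of \cite{He} reduce the general non-critical parameter to parameters of these two kinds. They concern the Galois side. Their automorphic applications \cite[\S\S5--7]{He} are not revisited here.

\subsection{The theorems}

We work in the setting of \cite{He}. Let $\bD$ be a semistable $(\varphi,\Gamma)$-module of rank $n$ over the Robba ring $\cR_E$, for instance $D_{\mathrm{rig}}(\rho_p)$. Assume that its Hodge--Tate weights $h_1>\dots>h_n$ are distinct, and that so are the eigenvalues of $\varphi$ on $D:=D_{\mathrm{st}}(\bD)$. Then $D$ is a sum of \emph{blocks},
\[
D=V_1\oplus\dots\oplus V_s,\qquad V_i=\bigoplus_{j=1}^{l_i}Ee_{i,j},\qquad \varphi e_{i,j}=\alpha_ip^{j-1}e_{i,j},\quad Ne_{i,j}=e_{i,j-1},
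\]
where $e_{i,0}=0$. A subspace is \emph{stable} if $\varphi$ and $N$ preserve it. We assume that $\bD$ is \emph{non-critical}: its Hodge flag is in general position with every stable complete flag.

Stable subspaces $X\subset Y$ give a subquotient of $\bD$, which we denote by $Y/X$ and index by the pair $(X,Y)$. It is \emph{Steinberg} if it has exactly one block. The maximal crystalline quotient $\Dcr$ is $D/ND$. We say that certain subquotients and maps \emph{determine} $\bD$ if the following holds: whenever a non-critical $\bD'$ has the same $(D,\varphi,N)$ and the same weights, and its corresponding subquotients and maps are isomorphic to those of $\bD$, we have $\bD'\cong\bD$. No compatibility between the separate isomorphisms is assumed.

\begin{thm}[Theorem \ref{thm:cr} and Corollary \ref{cor:flag}]\label{thm:A}
The Steinberg subquotients of $\bD$, together with $\Dcr$, determine $\bD$. Equivalently, the map $(\pST,\pcr)$ recording these data is injective on the space of non-critical Hodge parameters. Among the Steinberg subquotients, only those of rank $2$ and those which are quotients of $\bD$ are needed.
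\end{thm}

This is \cite[Theorems 1.2 and 1.4]{He}, with the last sentence added; see Remark \ref{rmk:read} for the wording of the former.

The second theorem uses a particular list of Steinberg subquotients. Put $V_i^{(t)}=\langle e_{i,1},\dots,e_{i,t}\rangle$ and $U_r=V_1\oplus\dots\oplus V_r$. For stable $V$ and $X$ with $V\cap X=0$, write
\[
V[X]:=(V\oplus X)/X.
\]
This is the $(\varphi,N)$-module $V$ with a filtration that depends on $X$. The list $\CST(\bD)$ consists of the modules $E_r=V_r[U_{r-1}]$ and, for $r<q$, the modules
\begin{align*}
E_r^{[q,t]}&=V_r[U_{r-1}\oplus V_q^{(t)}] &&(1\le t\le l_q),\\
E_q^{[r,t']}&=V_q[U_{r-1}\oplus V_r^{(t')}\oplus V_{r+1}\oplus\dots\oplus V_{q-1}] &&(0\le t'<l_r).
\end{align*}
Consider also the morphism $V[U_{r-1}]\to V[U_{r-1}\oplus V_q]$ given by the identity of $V$. We call it $\iota^{r,q}$ when $V=V_r\oplus\dots\oplus V_{q-1}$, and $\bar\iota^{\,r,q}$ when $V=V_r\oplus V_{r+1}$ and $q>r+1$.

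\begin{thm}[Theorem \ref{thm:iota}]\label{thm:B}
Each of the following collections determines $\bD$:
\begin{itemize}
\item[(1)] the list $\CST(\bD)$ and the maps $\iota^{r,q}$;
\item[(2)] all Steinberg subquotients and the maps $\bar\iota^{\,r,q}$.
\end{itemize}
\end{thm}

Part (1) is \cite[Theorem 1.3]{He}. Part (2) treats the restricted maps that appear in \cite[Theorem 3.9]{He}. The Lie-algebra version \cite[Theorem 3.11]{He} is Theorem \ref{thm:Lie} below.

\begin{rmk}\label{rmk:read}
\begin{itemize}
\item[(1)] Theorem 1.2 of \cite{He} is phrased with $\CST(\bD)$, whereas Theorem 1.4 there, presented as equivalent to it, involves all Steinberg subquotients. The proof in \cite{He} also uses $V_1[V_2\oplus\dots\oplus V_s]$, which is outside the list when $s>2$. The larger family is the correct one: $\CST(\bD)$ and $\Dcr$ do \emph{not} determine $\bD$ in general (\S\ref{ex:4}). Neither do $\CST(\bD)$ and the $\bar\iota^{\,r,q}$ (\S\ref{ex:6}). So the list cannot be substituted in Theorem \ref{thm:A} or in Theorem \ref{thm:B}(2).
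\item[(2)] The range of $t'$ is printed in \cite{He} as $1\le t'\le l_r$. Our range is the one that matches the Hodge--Tate weights given in \cite[\S3.1]{He}. The value $t'=l_r$ only repeats $E_q$, and $t'=0$ is needed already for $(l_1,l_2)=(1,2)$; see \S\ref{ex:4}.
\end{itemize}
\end{rmk}

\subsection{The method and earlier work}

The only earlier proofs I know are those of \cite[\S3]{He}. There the Hodge flag is written as a unipotent matrix. The case of two blocks is handled by column reduction in this matrix and in its inverse, and further eliminations treat a corner block and the crystalline case. The final inductions pass to a submodule and a quotient and then locate one remaining matrix entry.

Our proof of Theorem \ref{thm:A} passes instead to \emph{two quotients} by stable lines. A quotient inherits the hypotheses at once, which a submodule does not, since its crystalline quotient need not be a subquotient of $\Dcr$. The two quotients give every member of the Hodge flag except the hyperplane, and one Steinberg submodule of rank $2$ gives the hyperplane. No matrix is needed, and the case of two blocks becomes a corollary.

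The statements, the choice of data, and the induction on the number of blocks in Theorem \ref{thm:B} are due to He. The use of a map from a submodule to a quotient to record Hodge parameters comes from Ding \cite[\S2.2]{Ding}. Recovering a subspace from two central projections is classical projective geometry. The only outside result used in the proofs is Berger's equivalence of categories, which translates the theorems into linear algebra.

\section{Preliminaries}

\subsection{Semistable modules as flags}

By \cite[Th\'eor\`eme A]{Berger}, there is an exact equivalence from filtered $(\varphi,N)$-modules over $E$ to semistable $(\varphi,\Gamma)$-modules over $\cR_E$. The subquotients of $\bD$ considered above correspond to the spaces $Y/X$ with their induced filtrations. From now on we work with filtered modules.

As $\varphi$ has distinct eigenvalues, the stable subspaces of $D$ are the sums $\bigoplus_iV_i^{(a_i)}$ with $0\le a_i\le l_i$. The automorphism group of $(D,\varphi,N)$ is the torus $Z=(E^\times)^s$, acting by one scalar on each block. Each $Y/X$ is a $(\varphi,N)$-module of the same kind as $D$, and all its automorphisms are induced by elements of $Z$.

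Write the Hodge flag as $F=(D=F^0\supset F^1\supset\dots\supset F^n=0)$, where $F^k$ has codimension $k$. Non-criticality means that
\begin{equation}\label{eq:nc}
D=X\oplus F^{\dim X}\qquad\text{for every stable }X.
\end{equation}
With the weights fixed, two flags define isomorphic modules exactly when they lie in one $Z$-orbit. Throughout, $F$ and $F'$ denote non-critical flags on $D$. To \emph{rescale} $F'$ is to replace it by $zF'$ with $z\in Z$.

\subsection{Induced flags}

The flag induced on $Y/X$ consists of the images of $F^k\cap Y$ for $\dim X\le k\le\dim Y$. It is non-critical, because $Y=W\oplus(F^{\dim W}\cap Y)$ for each stable $W$ between $X$ and $Y$.

We say that $F$ and $F'$ \emph{agree on} $Y/X$ if their induced flags are equal. They then agree on every subquotient of $Y/X$. Agreement on $D/X$ means that $F^k+X=F'^k+X$ for all $k$, and agreement on $Y$ means that $F^k\cap Y=F'^k\cap Y$ for all $k$.

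\begin{lem}\label{lem:scale}
\begin{itemize}
\item[(1)] If $F$ and $F'$ induce isomorphic filtered modules on $Y/X$, then they agree on $Y/X$ after a suitable rescaling. If $Y/X$ is Steinberg, they agree on it after any rescaling.
\item[(2)] An element of $Z$ that preserves the line $F^{n-1}$ is a scalar.
\end{itemize}
\end{lem}

\begin{proof}
(1) The isomorphism is induced by an element of $Z$, and $Z$ acts by scalars on a Steinberg subquotient.
(2) The eigenspace containing $F^{n-1}$ is stable, so it equals $D$ by \eqref{eq:nc}.
\end{proof}

\section{Reconstruction of the $p$-adic Hodge parameters}

\subsection{Two projections and one trace}

The idea can be seen for $(l_1,l_2)=(2,1)$, the example that opens \cite[\S3.1]{He}. In the projective plane of $D$, the flag is a point $F^2$ on a line $F^1$. The crystalline quotient $D/Ee_{1,1}$ and the Steinberg quotient $D/Ee_{2,1}$ record the lines joining $F^2$ to the points $e_{1,1}$ and $e_{2,1}$. These lines meet in $F^2$. The Steinberg submodule $V_1$ then supplies a second point of $F^1$.

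In general, let $X$, $Y$ and $W$ be stable, with $X\cap Y=0$. Then
\begin{align}
F^k&=(F^k+X)\cap(F^k+Y) &&\text{for }k\ge\dim X+\dim Y,\label{eq:meet}\\
F^k&=(F^k\cap W)\oplus F^{\dim W} &&\text{for }k\le\dim W.\label{eq:join}
\end{align}
The first identity holds because the sum $F^k+X+Y$ is direct, by \eqref{eq:nc} applied to $X\oplus Y$. The second is obtained by intersecting $D=W\oplus F^{\dim W}$ with $F^k$, which contains $F^{\dim W}$.

\begin{lem}\label{lem:glue}
Let $X,Y,W$ be stable, with $X\cap Y=0$ and $\dim W=\dim X+\dim Y$. If $F$ and $F'$ agree on $D/X$, on $D/Y$ and on $W$, then $F=F'$.
\end{lem}

\begin{proof}
Identity \eqref{eq:meet} gives $F^k=F'^k$ for $k\ge\dim W$. Identity \eqref{eq:join} then gives it for the other $k$.
\end{proof}

\subsection{Recovering the parameters from the crystalline quotient}

\begin{thm}\label{thm:cr}
The module $\bD$ is determined by $\Dcr$, its Steinberg quotients, and its Steinberg subquotients of rank $2$.
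\end{thm}

\begin{proof}
By Lemma \ref{lem:scale}(1), it is enough to prove the following statement.
\begin{quote}
If $F$ and $F'$ agree on $D/ND$, on the Steinberg quotients of $D$, and on the Steinberg subquotients of rank $2$, then $F=F'$.
\end{quote}
We use induction on $n$. If $N=0$ or $s=1$, then $D$ is itself one of the listed modules. Otherwise $D$ contains two distinct stable lines $X=Ee_{1,1}$ and $Y=Ee_{2,1}$, and a Steinberg plane $W=V_i^{(2)}$ for some $i$.

The hypothesis passes to any quotient of $D$. Indeed, its maximal crystalline quotient is a quotient of $D/ND$, and its Steinberg quotients and subquotients are among those of $D$. By induction, $F$ and $F'$ agree on $D/X$ and on $D/Y$. They agree on $W$ by hypothesis. Lemma \ref{lem:glue} gives $F=F'$.
\end{proof}

\begin{cor}[{\cite[Theorem 3.2]{He}}]\label{cor:two}
If $s\le2$, then $\CST(\bD)$ determines $\bD$.
\end{cor}

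\begin{proof}
For $s=1$ we have $\bD=E_1$. For $s=2$ the list consists of all $V_1[V_2^{(t)}]$ and $V_2[V_1^{(t')}]$ with $0\le t\le l_2$ and $0\le t'\le l_1$. Every Steinberg subquotient is a subquotient of one of these. A non-critical flag on the plane $D/ND$ is a line other than the two axes, and these lines form one $Z$-orbit. So Theorem \ref{thm:cr} applies.
\end{proof}

\subsection{Recovering the parameters from the maps between blocks}

\begin{pro}\label{pro:three}
Let $D=A\oplus B\oplus C$, where $A$ and $C$ are blocks and $B\neq0$ is the sum of the other blocks. Suppose that $F$ and $F'$ agree on
\[
A\oplus B,\qquad D/A,\qquad D/C,\qquad C[NA\oplus B],\qquad A[C^{(t)}]\quad(1\le t\le\dim C).
\]
Then $F=F'$.
\end{pro}

\begin{proof}
Since $B\ne0$, identity \eqref{eq:meet} for $A$ and $C$ gives $F^{n-1}=F'^{n-1}$. The two flags induced on $D/(NA\oplus B)$ therefore have the same line. They agree on the hyperplane $C[NA\oplus B]$, so they are equal by \eqref{eq:join}.

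Now apply Lemma \ref{lem:glue} to the following modules, in the order shown.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
\text{module} & X & Y & W\\ \hline
D/NA & A/NA & (NA\oplus B)/NA & (A\oplus B)/NA\\
A\oplus C^{(t)},\quad t=1,\dots,\dim C & NA & C^{(t)} & A\oplus C^{(t-1)}\\
D & A & C & A\oplus C
\end{array}
\]
In the first row the two quotients are $D/A$ and $D/(NA\oplus B)$, and $W$ is a quotient of $A\oplus B$. In the second row they are a submodule of $D/NA$ and $A[C^{(t)}]$, and $W$ is either $A\subset A\oplus B$ or the module just treated. In the third row they are $D/A$ and $D/C$, and $W$ is the last module of the second row. So at each step the three required agreements are already known.
\end{proof}

\begin{thm}\label{thm:iota}
The module $\bD$ is determined by \textup{(1)} $\CST(\bD)$ and the maps $\iota^{r,q}$, and also by \textup{(2)} all Steinberg subquotients and the maps $\bar\iota^{\,r,q}$.
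\end{thm}

\begin{proof}
We use induction on $s$. By Corollary \ref{cor:two} we may take $s\ge3$. Suppose that $F$ and $F'$ have isomorphic data. The data of $D/V_1$ are among those of $D$, so after rescaling the flags agree on $D/V_1$. By Corollary \ref{cor:two} they induce isomorphic filtered modules on $V_1\oplus V_2$, and we may normalize the isomorphism to be the identity on $V_2$. After rescaling $V_1$ alone, the flags agree on $V_1\oplus V_2$ as well.

For $q=3,\dots,s$ in turn, put $B=V_2\oplus\dots\oplus V_{q-1}$ in case (1), and $B=V_2$ in case (2). We claim that the flags agree on $V_1\oplus B\oplus V_q$. The given map with indices $(1,q)$ is
\[
V_1\oplus B\longrightarrow(V_1\oplus B)[V_q],
\]
and the flags already agree on its source. Its underlying linear map is the identity. An isomorphism between its versions for $F'$ and $F$ is thus a single automorphism of $V_1\oplus B$ that carries one flag to the other on both source and target. By Lemma \ref{lem:scale}(2) for the source, this automorphism is a scalar. Hence the flags agree on the target.

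They also agree on $(B\oplus V_q)[V_1]\subset D/V_1$, and on the Steinberg modules $V_1[V_q^{(t)}]$ and $V_q[NV_1\oplus B]$. In case (1) these are the members $E_1^{[q,t]}$ and $E_q^{[1,l_1-1]}$ of the list. Proposition \ref{pro:three}, with $A=V_1$ and $C=V_q$, proves the claim.

In case (1), the claim for $q=s$ says that $F=F'$. In case (2), the flags now agree on $D/V_1$ and on each $V_1\oplus V_q$, and we conclude from
\[
F^k=\sum_{q\ge2}F^k\cap(V_1\oplus V_q)\quad(k\le l_1),\qquad\quad F^k=F^{l_1}\cap(F^k+V_1)\quad(k>l_1).
\]
The first equality holds because $F^k+V_1=D$, so that the sum contains $F^k\cap V_1$ and maps onto $D/V_1$. The second holds because $F^{l_1}\cap V_1=0$.
\end{proof}

For $N=0$, part (2) says that the maps $\bar\iota^{\,r,q}$ alone determine the module, which is \cite[Theorem 3.6]{He}. So in Theorem \ref{thm:cr} one may replace $\Dcr$ by its own maps $\bar\iota^{\,r,q}$.

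\subsection{Flag varieties and Lie algebras}

Let $u$ be a stable complete flag. Each of its steps adds a basis vector from one block. Merging consecutive steps from the same block gives a chain
\[
0=X_{u,0}\subset X_{u,1}\subset\dots\subset X_{u,f_u}=D
\]
with Steinberg graded pieces $E_{u,j}$. Let $\Phi_{\mathrm{nc}}$ be the set of $Z$-orbits of non-critical flags. On $\Phi_{\mathrm{nc}}$, the map $\pST$ records the flags induced on all the $E_{u,j}$, and $\pcr$ records the $Z$-orbit of the flag induced on $D/ND$.

\begin{cor}\label{cor:flag}
The map $(\pST,\pcr)$ is injective on $\Phi_{\mathrm{nc}}$.
\end{cor}

\begin{proof}
If $Y/X$ is Steinberg and $u$ passes through $X$ and $Y$, then $Y/X$ is a subquotient of some $E_{u,j}$. So knowing $\pST$ is the same as knowing all Steinberg subquotients. Apply Theorem \ref{thm:cr}.
\end{proof}

Let $\mathfrak a_u$ be the space of linear endomorphisms of $D$ that preserve $F$ and all the $X_{u,j}$, and act by a scalar on each $E_{u,j}$. These scalars identify $\mathfrak a_u$ with $E^{f_u}$. Indeed, an element of $\mathfrak a_u$ is determined by them, since it preserves each summand of $D=\bigoplus_j\big(X_{u,j}\cap F^{\dim X_{u,j-1}}\big)$. Conversely, for stable $X$ let $P_X$ be the projector onto $X$ along $F^{\dim X}$. It preserves $F$ by \eqref{eq:join}, and $P_{X_{u,j}}\in\mathfrak a_u$ has scalars $(1,\dots,1,0,\dots,0)$, with $j$ ones.

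Let $K(F)\subset\bigoplus_uE^{f_u}$ be the kernel of the sum map $\bigoplus_u\mathfrak a_u\to\mathrm{End}_E(D)$. This is the space $\ker(g^\circ_{S_0})$ of \cite[Theorem 3.11]{He}. The other datum in that theorem is introduced there as a rewriting of $\pST$, and we take it in that sense. For $N=0$, the next statement is a linear-algebra counterpart of \cite[Remark 1.4]{Ding}.

\begin{thm}\label{thm:Lie}
The space $K(F)$ determines $\Dcr$. Hence $K(F)$ and $\pST(F)$ determine $\bD$.
\end{thm}

\begin{proof}
We may assume $s\ge2$. For stable $X\neq0,D$ there are $i\ne i'$ with $X\cap V_i\neq0$ and $V_{i'}\not\subset X$. Choose $u$ through $X$ whose steps just before and after $X$ come from $V_i$ and $V_{i'}$. Then $X$ is one of the $X_{u,j}$. So $K(F)$ determines all linear relations among the $P_X$, including $P_D=1$.

These relations determine the corresponding ones for any quotient $D/Y$. Indeed, for $X\supset Y$ the operator $P_X-P_Y$ vanishes on $Y$ and acts as $P_{X/Y}$ on $F^{\dim Y}\cong D/Y$. Taking $Y=ND$, we are reduced to the case where $N=0$ and the projectors of $F$ and $F'$ satisfy the same relations.

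Write $e_i=e_{i,1}$. By \eqref{eq:nc} we can rescale both flags so that $F^{n-1}=F'^{n-1}=Ev$, where $v=\sum_ie_i$. We show by induction on $n$ that $F=F'$, the case $n=1$ being trivial. Let $f$ be a linear form with kernel $F^1$, and put $H_i=\bigoplus_{j\neq i}V_j$. For $x=\sum_ix_ie_i$ we have $f(e_i)P_{V_i}x=f(x)e_i$ and $(1-P_{H_i})x=x_iv$. Therefore
\[
\sum_if(e_i)P_{V_i}=f(\cdot)\,v=\sum_if(e_i)(1-P_{H_i}).
\]
The two outer sums remain equal when formed with the projectors of $F'$. The right one is unchanged, and the left one then kills $F'^1$. So $F'^1=F^1$. By induction the flags agree on $D/V_1$, and $F^k=F^1\cap(F^k+V_1)$ for $k\ge1$. Hence $F=F'$.

The last assertion follows from Corollary \ref{cor:flag}.
\end{proof}

\appendix
\section{Appendix: examples for $\GL_4(\bQ_p)$ and $\GL_6(\bQ_p)$}

These examples justify Remark \ref{rmk:read}. They are not used in the proofs above.

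\subsection{The list and the crystalline quotient}\label{ex:4}

Take $(l_1,l_2,l_3)=(1,1,2)$. The members of $\CST(\bD)$ of rank greater than one are $V_3[V_1\oplus V_2]$, $V_3[V_1]$ and $V_3[V_2]$, and $\Dcr=D/V_3^{(1)}$. The flag on $Y/X$ depends only on the $F^k$ with $k>\dim X$. So none of these modules depends on $F^1$.

Start with any non-critical flag and move $F^1$ in the pencil of hyperplanes containing $F^2$. The flag stays non-critical unless $F^1$ contains one of the three stable lines, which excludes at most three hyperplanes. The resulting flags share $F^3$, so they are pairwise non-isomorphic by Lemma \ref{lem:scale}(2). We obtain infinitely many modules with the same $\CST(\bD)$ and $\Dcr$. The Steinberg submodule $V_3$, which is missing from the list, distinguishes them.

Such families occur among Galois representations. Take the $\alpha_i$ to be distinct units and $(h_1,\dots,h_4)=(3,1,-2,-3)$. Stable subspaces of dimension $1,2,3$ have Hodge number $t_H=-3,-4,-2$ and Newton number $t_N\ge0$, while $t_H(D)=t_N(D)=1$. So the modules are weakly admissible, and they come from semistable representations by the theorem of Colmez--Fontaine (see \cite[Introduction]{Berger}).

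Moving $F^1$ in the same way for $(l_1,l_2)=(1,2)$ shows that $E_2^{[1,0]}=V_2$ cannot be dropped from the list.

\subsection{The list and the restricted maps}\label{ex:6}

Take $(l_1,\dots,l_5)=(1,1,1,1,2)$, with basis $e_1,\dots,e_6$ and $Ne_6=e_5$. We first construct a non-critical flag such that
\begin{equation}\label{eq:special}
e_6\in F^3+\langle e_1,e_2\rangle,\qquad e_6\in F^4+\langle e_2,e_3,e_4\rangle.
\end{equation}
Realize $D$ as the dual of the space of polynomials in $T$ of degree at most $5$. Let $F^k$ be the annihilator of the polynomials of degree less than $k$, and for $i\le5$ let $e_i$ be evaluation at $i$. For $S\subset\{1,\dots,5\}$ put $X_S=\langle e_i:i\in S\rangle$ and $Q_S=\prod_{i\in S}(T-i)$. By interpolation, $D=X_S\oplus F^{|S|}$ and $X_S+F^{|S|+1}=Q_S^\perp$.

We therefore need a linear form $e_6$ that kills $Q_{\{1,2\}}$ and $Q_{\{2,3,4\}}$, but no $Q_S$ with $5\in S$. As $E$ is infinite, it exists unless $Q_S=aQ_{\{1,2\}}+bQ_{\{2,3,4\}}$ for some such $S$. In that case evaluation at $5$ forces $ab\neq0$. Then $Q_S$ has degree $3$ and does not vanish at $1$, $3$ or $4$, which is impossible.

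Let $g_c$ send $e_5$ to $e_5+ce_1$ and fix the other $e_i$. Choose $c\neq0$ such that $F'=g_cF$ is non-critical; only finitely many values are excluded. The flags agree on $U_4$ and on $D/V_1$. Apart from modules of rank one, this accounts for all of $\CST(\bD)$ and all sources and targets of the $\bar\iota^{\,r,q}$, except $E_5^{[1,0]}$ and the target of $\bar\iota^{\,1,5}$. The flags on these two planes are the images of the lines
\[
F^4\cap\langle e_2,\dots,e_6\rangle\qquad\text{and}\qquad F^3\cap\langle e_1,e_2,e_5,e_6\rangle.
\]
By \eqref{eq:special}, both lines have zero $e_5$-coordinate, so $g_c$ fixes them. Thus $F$ and $F'$ have the same list and the same restricted maps.

An isomorphism between them would be scalar on $U_4$ and on $D/V_1$ by Lemma \ref{lem:scale}(2), hence scalar on $D$, and we would have $F=F'$. But $F^4\cap\langle e_1,\dots,e_5\rangle$ contains a vector $w$ with $e_5$-coordinate $1$, and $g_cw-w=ce_1\notin F^4$. So the two modules are not isomorphic.

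\begin{thebibliography}{9}

\bibitem{Berger}
L.~Berger, \emph{\'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules filtr\'es}, Ast\'erisque \textbf{319} (2008), 13--38.

\bibitem{BD}
C.~Breuil and Y.~Ding, \emph{Hodge filtration and crystalline representations of $\GL_n$}, arXiv:2512.12153.

\bibitem{Ding}
Y.~Ding, \emph{$p$-adic Hodge parameters in the crystabelline representations of $\GL_n$}, Publ. Math. IH\'ES \textbf{142} (2025), 1--74. Numbering as in arXiv:2407.21237.

\bibitem{He2}
Y.~He, \emph{Toward the $p$-adic Hodge parameters in the potentially crystalline representations of $\GL_n$}, arXiv:2602.21063.

\bibitem{He}
Y.~He, \emph{Towards the $p$-adic Hodge parameters in semistable representations of $\GL_n(\bQ_p)$}, arXiv:2604.01846.

\bibitem{Qian}
Z.~Qian, \emph{On $\mathrm{Ext}^\bullet$ between locally analytic generalized Steinberg with applications}, arXiv:2512.24279.

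\end{thebibliography}

\end{document}
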